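\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\P{\mathbf P}
\newcommand\setsep{;\ }
\newcommand\conc{{}^{\frown}}
\newcommand\rest{{\restriction}}
\def\diam{\operatorname{diam}}
\def\ov{\overline}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\qe{\mathbb Q}

\begin{document}

\title{On Separable Determination of Cone Small Sets \\ in Arbitrary Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C\'uth, Rmoutil and Zelen\'y that $\alpha$-cone porosity, $\sigma$-$\alpha$-cone porosity and cone smallness of Suslin sets are separably determined in Asplund spaces. A single nested sequence of sets replaces the Foran lemma and its converse, and the Hahn--Banach theorem replaces the structure theory of Asplund spaces. As a result, the theorem holds in every Banach space. A variant of the argument gives their reduction theorem for general porosity-like relations.
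\end{abstract}

\maketitle

\section{Introduction}

This note revisits the article \cite{CRZ} of C\'uth, Rmoutil and Zelen\'y, which continues the study of separable determination begun in \cite{Cuth} and \cite{CR}. Its main result, \cite[Theorem 5.10]{CRZ}, says that a Suslin subset of an Asplund space is cone small exactly when its trace on the separable subspace generated by a suitable elementary submodel is cone small, and likewise for $\alpha$-cone porosity and $\sigma$-$\alpha$-cone porosity. C\'uth \cite{Cuth-rich} later transferred this result to rich families, again for Asplund spaces. Our aim is to give a much shorter proof. It works in all Banach spaces, which appears to be new.

The proof in \cite{CRZ} has two substantial parts. In the first, an infinite sequence of Suslin schemes is refined to produce a Foran scheme inside a given non-$\sigma$-porous set. This scheme is restricted to the subspace, where a Foran lemma is applied. In the second, a construction of Fabian and Godefroy \cite{FG} is used to approximate every functional on the subspace by functionals from the submodel. This is where the Asplund property enters.

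Two observations make both parts unnecessary. First, in a separable space every $\sigma$-$\alpha$-cone porous set is covered by countably many \emph{closed} $\alpha$-cone porous sets, and closed sets can be avoided one at a time by passing to smaller balls. Second, a functional on the subspace need not be approximated. It can be \emph{extended} so that its cone still misses the given set.

Both steps have antecedents. Avoiding countably many closed sets along a branch of a Suslin scheme is a familiar device from the work of Petruska \cite{Petruska} and Solecki \cite{Solecki}; for nonseparable spaces see \cite{HZZ} and \cite{ZZ}. The closest earlier argument is the separable reduction of $\sigma$-lower porosity in \cite[Theorem 5.4]{CR}, which relies on inscribing closed non-$\sigma$-lower porous sets, a step we do not need. Replacing the existence of a functional by a condition on finite combinations of vectors is the idea behind the separable reductions of Fr\'echet subdifferentiability in \cite{FZ} and \cite{FI}.

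Section~\ref{S:submodels} sets up elementary submodels, and Section~\ref{S:kernels} contains two standard facts. The main result, Theorem~\ref{T:cone}, is proved in Section~\ref{S:cone}. The only substantial results quoted in its proof are the reflection theorem and the Hahn--Banach theorem. The remaining sections are supplements: Section~\ref{S:porosity-like} gives a short proof of the general reduction result \cite[Proposition 4.6]{CRZ}, and Section~\ref{S:appl} concerns differentiability.

We write $\omega=\{0,1,\dots\}$ and $\en=\omega\setminus\{0\}$. Banach spaces are real, and $U(x,r)$ is the open ball with centre $x$ and radius $r$. A relation $\P$ between points and subsets of a metric space is \emph{porosity-like} if
\begin{itemize}
\item $\P(x,B)$ implies $\P(x,A)$ for every $A\subset \ov B$, and
\item $\P(x,B)$ holds as soon as $\P(x,B\cap U(x,r))$ holds for some $r>0$.
\end{itemize}
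We call $B$ \emph{$\P$-porous} if $\P(x,B)$ holds at all $x\in B$. Countable unions of such sets are called \emph{$\sigma$-$\P$-porous}. Both classes are closed under taking subsets.

\section{Elementary submodels}\label{S:submodels}

We work in the framework of \cite{Cuth} and \cite{CRZ}. A formula of set theory is \emph{absolute} for a set $M$ if, for all values of its free variables in $M$, its truth is unaffected by restricting its quantifiers to $M$. By the reflection theorem \cite[Chapter IV, Theorem 7.8]{Kunen}, for every finite list $\Phi$ of formulas and every countable set $Y$ there is a countable set $M\supset Y$ for which all formulas in $\Phi$ are absolute. For such $M$ we write $M\prec(\Phi;Y)$. If $\Phi$ contains both $\phi$ and $\exists y\,\phi$, absoluteness gives the following principle.
\begin{itemize}
\item[(E)] If $a_1,\dots,a_n\in M$ and some $y$ satisfies $\phi(y,a_1,\dots,a_n)$, then some $y\in M$ does.
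\end{itemize}

\begin{convention}
A statement is said to hold for \emph{every suitable elementary submodel} $M$ if there are $\Phi$ and $Y$ such that it holds for all $M\prec(\Phi;Y)$. All statements about $M$ below are meant in this sense. We apply (E) to only finitely many formulas $\phi$, in which the space and its subsets occur as variables, and $\Phi$ consists of the corresponding formulas $\phi$ and $\exists y\,\phi$. The set $Y$ consists of $\omega$, $\omega^{<\omega}$, $\qe$, all their elements, and $\er$ with its order and operations.
\end{convention}

By (E), a set defined by one of our formulas from elements of $M$ belongs to $M$. In particular, $M$ is closed under finite intersections, and all terms of a finite or infinite sequence belonging to $M$ are in $M$. For a metric or Banach space $X$, writing $X\in M$ means that the metric, or the norm and the linear operations, are in $M$ as well. We put $X_M=\ov{X\cap M}$. An \emph{$M$-ball} is a ball $U(x,r)$ with $x\in X\cap M$ and rational $r>0$. The $M$-balls belong to $M$, and those containing a given point of $X_M$ form a neighbourhood base at that point.

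\begin{lemma}\label{L:basic}
Let $X\in M$ be a Banach space. Then $X_M$ is a closed separable linear subspace of $X$, and $\|x^*\rest_{X_M}\|=\|x^*\|$ whenever $x^*\in X^*\cap M$.
\end{lemma}

\begin{proof}
By (E), the countable set $X\cap M$ contains $0$ and is closed under rational linear combinations. If $q<\|x^*\|$ is rational, (E) provides $x\in X\cap M$ with $\|x\|\le1$ and $x^*(x)>q$.
\end{proof}

\section{Kernels and Suslin sets}\label{S:kernels}

Let $\P$ be a porosity-like relation on a metric space $X$. For $B\subset X$ put
\[
\ker B=\{x\in B\setsep B\cap U\text{ is not $\sigma$-$\P$-porous for any open }U\ni x\}.
\]
The next lemma is well known (cf.\ \cite[Lemma 3.3]{CRZ}). We include a proof, which uses Montgomery's decomposition \cite{Montgomery}.

\begin{lemma}\label{L:kernel}
If $B$ is not $\sigma$-$\P$-porous, then neither is $\ker B$.
\end{lemma}

\begin{proof}
Let $(U_\xi)_{\xi<\kappa}$ list the open sets whose intersection with $B$ is $\sigma$-$\P$-porous, and write $B\cap U_\xi=\bigcup_{m\in\en}P_{\xi,m}$ with $\P$-porous sets $P_{\xi,m}$. For $k,m\in\en$ put
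\[
E_{\xi,k}=\{x\in X\setsep U(x,1/k)\subset U_\xi\}\setminus\bigcup_{\eta<\xi}U_\eta,
\qquad
Q_{k,m}=\bigcup_{\xi<\kappa}(P_{\xi,m}\cap E_{\xi,k}).
\]
For $\eta\ne\xi$, points of $E_{\eta,k}$ and $E_{\xi,k}$ are at distance at least $1/k$. So if $x\in P_{\xi,m}\cap E_{\xi,k}$, then $Q_{k,m}\cap U(x,1/k)\subset P_{\xi,m}$. Hence $Q_{k,m}$ is $\P$-porous. Each point of $B\setminus\ker B$ lies in a first $U_\xi$, and therefore in some $Q_{k,m}$. Thus $B\setminus\ker B$ is $\sigma$-$\P$-porous.
\end{proof}

A set $A\subset X$ is \emph{Suslin} if $A=\bigcup_{\nu\in\omega^\omega}\bigcap_{n\in\omega}F(\nu|n)$ for some closed sets $F(s)$, $s\in\omega^{<\omega}$, where $\nu|n=(\nu_0,\dots,\nu_{n-1})$. Let $A(s)$ be the same union taken only over those $\nu$ which extend $s$. The sets $A(s)$ are Suslin and $\ov{A(s)}\subset F(s)$, so
\begin{equation}\label{E:Suslin}
A(\emptyset)=A,\qquad A(s)=\bigcup_{j\in\omega}A(s\conc j),\qquad
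\bigcap_{n\in\omega}\ov{A(\nu|n)}\subset A\quad\text{for all }\nu\in\omega^\omega.
\end{equation}
If $X,A\in M$, then by (E) we may choose the family $(A(s))_{s\in\omega^{<\omega}}$ in $M$. We always do so, and then every $A(s)$ belongs to $M$.

\section{Cone porosity}\label{S:cone}

\begin{definition}
Let $X$ be a Banach space and $\alpha\in[0,1)$. For $x^*\in X^*\setminus\{0\}$ write
\[
C(x^*,\alpha)=\{u\in X\setsep x^*(u)>\alpha\|x^*\|\,\|u\|\}.
\]
A set $B\subset X$ is \emph{$\alpha$-cone porous at} $x$ if, for some $R>0$, there are points $z$ arbitrarily close to $x$ such that $B\cap U(x,R)$ misses $z+C(x^*,\alpha)$ for some $x^*\ne 0$ depending on $z$. A set which is $\sigma$-$\alpha$-cone porous for all $\alpha\in(0,1)$ is called \emph{cone small}.
\end{definition}

We fix $\alpha\in[0,1)$ and abbreviate ``$\alpha$-cone porous'' to ``porous''. The vertices of the cones which miss $B$ form the set
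\[
Z_X(B)=\{z\in X\setsep \text{there is $x^*\in X^*$ with $\|x^*\|=1$ and } x^*(b-z)\le\alpha\|b-z\|\text{ for all }b\in B\}.
\]
We call such an $x^*$ a \emph{witness} for $z$. Clearly $Z_X(B)\subset Z_X(A)$ whenever $A\subset\ov B$, and
\begin{equation}\label{E:porous}
B\text{ is porous at }x\iff x\in\ov{Z_X(B\cap U)}\text{ for some open }U\ni x.
\end{equation}
If one neighbourhood $U$ works here, so does every smaller one. It follows that porosity is a porosity-like relation.

The first part of the next lemma moves the vertex of a cone, as in \cite[Lemma 5.5]{CRZ}.

\begin{lemma}\label{L:vertices}
Let $X$ be a Banach space.
\begin{itemize}
\item[(i)] If $B\subset X$ and $D$ is dense in $X$, then $Z_X(B)\cap D$ is dense in $Z_X(B)$.
\item[(ii)] If $X$ is separable, then each $\sigma$-porous set is covered by countably many closed porous sets.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x^*$ be a witness for $z\in Z_X(B)$. For $u\in C(x^*,\alpha)$ and $b\in B$ we have
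\[
x^*(b-z-u)\le\alpha\|b-z\|-\alpha\|u\|\le\alpha\|b-z-u\|.
\]
So $Z_X(B)$ contains the open set $z+C(x^*,\alpha)$. Since $\alpha<1$, the cone is nonempty, and $z$ lies in the closure of this open set.

(ii) Let $P$ be porous. For $U$ in a countable base of $X$ put $P_U=\ov{P\cap U}\cap\ov{Z_X(P\cap U)}$. By \eqref{E:porous}, these closed sets cover $P$. Moreover $P_U\subset\ov{Z_X(P\cap U)}\subset\ov{Z_X(P_U)}$, so $P_U$ is porous.
\end{proof}

The following extension lemma is what removes the Asplund assumption.

\begin{lemma}\label{L:extension}
Let $X$ be a Banach space, $B\subset X$, and $X,B,\alpha\in M$. Then
\[
Z_{X_M}(B\cap M)\cap M\subset Z_X(B).
\]
\end{lemma}

\begin{proof}
Let $z\in Z_{X_M}(B\cap M)\cap M$, with witness $v^*\in(X_M)^*$. For $x\in X$ define
\[
p(x)=\inf\Bigl\{\Bigl\|x-\sum_{i<n}t_i(b_i-z)\Bigr\|+\alpha\sum_{i<n}t_i\|b_i-z\|\setsep n\in\omega,\ t_i\ge0,\ b_i\in B\Bigr\}.
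\]
Scaling and concatenating the sums shows that $p$ is sublinear. We have $0\le p\le\|\cdot\|$ (take $n=0$), so $p$ is continuous. Also $p(b-z)\le\alpha\|b-z\|$ for each $b\in B$.

Let $x\in X\cap M$ and let $q>p(x)$ be rational. By (E), there is a finite sequence $(t_i,b_i)_{i<n}$ in $M$ for which the expression under the infimum is less than $q$. Then $b_i\in B\cap M$, the vector $w=\sum_{i<n}t_i(b_i-z)$ lies in $X_M$, and
\[
v^*(x)=v^*(x-w)+\sum_{i<n}t_i\,v^*(b_i-z)\le\|x-w\|+\alpha\sum_{i<n}t_i\|b_i-z\|<q.
\]
Thus $v^*\le p$ on $X\cap M$, and by continuity on $X_M$. The Hahn--Banach theorem extends $v^*$ to a linear functional $x^*\le p$ on $X$. Then $1=\|v^*\|\le\|x^*\|\le1$, and $x^*(b-z)\le p(b-z)\le\alpha\|b-z\|$ for all $b\in B$. Hence $z\in Z_X(B)$.
\end{proof}

\begin{proposition}\label{P:porous}
Let $X$ be a Banach space, $B\subset X$, and $X,B,\alpha\in M$. The following are equivalent:
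\begin{itemize}
\item[(a)] $B$ is porous in $X$,
\item[(b)] $B\cap X_M$ is porous in $X_M$,
\item[(c)] $B\cap M$ is porous in $X_M$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Let $x\in B\cap X_M$. By \eqref{E:porous}, there is an $M$-ball $U\ni x$ such that every $M$-ball $W\ni x$ contains some $z\in Z_X(B\cap U)$. By (E), both $z$ and its witness $x^*$ can be taken in $M$. By Lemma~\ref{L:basic}, $x^*\rest_{X_M}$ has norm one, so $z\in Z_{X_M}(B\cap X_M\cap U)$. As $W$ was arbitrary, \eqref{E:porous} shows that $B\cap X_M$ is porous at $x$ in $X_M$.

(b)$\Rightarrow$(c) holds because $B\cap M\subset B\cap X_M$.

(c)$\Rightarrow$(a). If $B$ is not porous, (E) gives $x\in B\cap M$ at which $B$ is not porous. By (c), there is an $M$-ball $U\ni x$ such that $x$ lies in the closure of $Z=Z_{X_M}(B\cap U\cap M)$. By Lemma~\ref{L:vertices}(i), applied in $X_M$, the set $Z\cap M$ is dense in $Z$. By Lemma~\ref{L:extension}, applied to $B\cap U$, it is contained in $Z_X(B\cap U)$. Hence $x\in\ov{Z_X(B\cap U)}$, which contradicts the choice of $x$.
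\end{proof}

\begin{theorem}\label{T:cone}
Every suitable elementary submodel $M$ has the following property. If $X$ is a Banach space, $A\subset X$ is a Suslin set, $\alpha\in[0,1)$, and $X,A,\alpha\in M$, then
\begin{align*}
A\text{ is $\alpha$-cone porous in }X&\iff A\cap X_M\text{ is $\alpha$-cone porous in }X_M,\\
A\text{ is $\sigma$-$\alpha$-cone porous in }X&\iff A\cap X_M\text{ is $\sigma$-$\alpha$-cone porous in }X_M,\\
A\text{ is cone small in }X&\iff A\cap X_M\text{ is cone small in }X_M.
\end{align*}
\end{theorem}

\begin{proof}
The first equivalence is part of Proposition~\ref{P:porous}. If $A$ is $\sigma$-porous, then by (E) it is the union of a sequence of porous sets belonging to $M$. Their traces on $X_M$ are porous in $X_M$, so $A\cap X_M$ is $\sigma$-porous in $X_M$.

Now suppose that $A$ is not $\sigma$-porous, and let $P_1,P_2,\dots$ be closed porous subsets of the space $X_M$. By Lemma~\ref{L:vertices}(ii), it suffices to find a point of $A\cap X_M$ outside all of them. Take sets $A(s)\in M$ as in \eqref{E:Suslin}. We construct $\nu\in\omega^\omega$, non-$\sigma$-porous sets $A=B_0\supset B_1\supset\cdots$ belonging to $M$, and points $x_n\in B_n\cap M$ such that, for $n\in\en$,
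\[
B_n\subset A(\nu|n),\qquad \diam B_n\le 2/n,\qquad \ov{B_n}\cap P_n=\emptyset.
\]

Suppose that $s=\nu|(n-1)$ and $B_{n-1}\subset A(s)$ are given. Since $A(s)=\bigcup_jA(s\conc j)$, we can choose $\nu_{n-1}$ so that $B=B_{n-1}\cap A(\nu|n)$ is not $\sigma$-porous. The set $K=\ker B$ belongs to $M$, and by Lemma~\ref{L:kernel} it is not porous. By Proposition~\ref{P:porous}, $K\cap M$ is not porous in $X_M$, so there is a point $x_n\in(K\cap M)\setminus P_n$. As $P_n$ is closed, there is a rational $r\in(0,1/n)$ with $U(x_n,2r)\cap P_n=\emptyset$. Put $B_n=B\cap U(x_n,r)$. This set belongs to $M$, and it is not $\sigma$-porous because $x_n\in\ker B$. This completes the construction.

The sequence $(x_n)$ is Cauchy, and its limit $x$ lies in $X_M$ and in every $\ov{B_n}$. Thus $x$ lies in no $P_n$, and $x\in\bigcap_n\ov{A(\nu|n)}\subset A$. This proves the second equivalence.

Finally, $C(x^*,\gamma)\subset C(x^*,\beta)$ for $\beta\le\gamma$. So a set is cone small as soon as it is $\sigma$-$\beta$-cone porous for all rational $\beta\in(0,1)$. These $\beta$ belong to $M$, and the third equivalence follows from the second.
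\end{proof}

Choosing $M$ so that it also includes a countable dense subset of a given separable subspace, we obtain a statement free of submodels.

\begin{cor}
Let $A$ be a Suslin subset of a Banach space $X$. Each separable subspace of $X$ lies in a closed separable subspace $V$ such that $A$ is cone small in $X$ if and only if $A\cap V$ is cone small in $V$.
\end{cor}

\section{Porosity-like relations}\label{S:porosity-like}

For a general porosity-like relation, Lemma~\ref{L:vertices}(ii) is not available. Foran schemes can still be avoided if we follow one branch for each of the sets $B_n$. This is the usual construction of a generic point for the sets outside a $\sigma$-ideal (cf.\ \cite[Section 2.1]{Zapletal}), and the two cases in the proof are those of the Foran lemma. The resulting statement is \cite[Proposition 4.6]{CRZ}. We write $N_\P(B)=\{x\in B\setsep\neg\P(x,B)\}$.

\begin{proposition}
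Let $X$ be a complete metric space and $\P$ a porosity-like relation on $X$ such that $N_\P$ maps Suslin sets to Suslin sets. Let $A\subset X$ be Suslin and $X,\P,A\in M$. Suppose that $\P'$ is a porosity-like relation on $X_M$ and that
\[
\P(x,B)\iff\P'(x,B\cap X_M)\qquad\text{for all $x\in X_M$ and all $B\subset X$ with }B\in M.
\]
Then $A$ is $\P$-porous if and only if $A\cap X_M$ is $\P'$-porous, and $A$ is $\sigma$-$\P$-porous if and only if $A\cap X_M$ is $\sigma$-$\P'$-porous.
\end{proposition}

\begin{proof}
By (E), a set in $M$ which is not $\P$-porous fails to be so at a point of $M$, and a $\sigma$-$\P$-porous set in $M$ is a countable union of $\P$-porous sets from $M$. So only one implication remains. Suppose that $A$ is not $\sigma$-$\P$-porous, and let $P_1,P_2,\ldots\subset X_M$ be $\P'$-porous. Call a subset of $X$ \emph{large} if it is Suslin, belongs to $M$, and is not $\sigma$-$\P$-porous.

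We claim that, for each $n\in\en$, every large set $B$ has a large subset of diameter at most $2/n$ which misses $P_n$. By Lemma~\ref{L:kernel} and (E), $\ker B$ meets $M$. Intersecting $B$ with a small $M$-ball centred in $\ker B$, we may assume that $\diam B\le2/n$. The set $K=\ker B$ is relatively closed in $B$, so it is large. If some $x\in K\cap M$ lies outside $\ov{P_n}$, we intersect $B$ with a small $M$-ball centred at $x$. Otherwise $K\cap X_M\subset\ov{K\cap M}\subset\ov{P_n}$, because by (E) every $M$-ball which meets $K$ meets $K\cap M$. Then at each $x\in P_n$ we have $\P'(x,K\cap X_M)$, and hence $\P(x,K)$. So $N_\P(K)$ misses $P_n$. This set is large because $K\setminus N_\P(K)$ is $\P$-porous, and the claim follows.

We now construct large sets $A=B_0\supset B_1\supset\cdots$ and branches $\nu^0,\nu^1,\ldots\in\omega^\omega$. Once $B_m$ is defined, we fix sets $B_m(s)\in M$ for it as in \eqref{E:Suslin}. At step $n\in\en$ we have $B_{n-1}\subset B_m(\nu^m|(n-1-m))$ for all $m<n$. Choose the next terms of $\nu^0,\dots,\nu^{n-1}$, one after another, so that
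\[
B_{n-1}\cap\bigcap_{m<n}B_m(\nu^m|(n-m))
\]
is large. Let $B_n$ be the subset of this set given by the claim.

Pick $x_n\in B_n\cap M$. These points converge to some $x\in X_M$, which lies in $\ov{B_m(\nu^m|k)}$ for all $m$ and $k$. By \eqref{E:Suslin}, $x\in B_m$ for all $m$. Hence $x\in(A\cap X_M)\setminus\bigcup_nP_n$.
\end{proof}

\section{Applications}\label{S:appl}

The applications in \cite[Section 6]{CRZ} use only the statement of the main theorem, so Theorem~\ref{T:cone} can be substituted there. This includes the result that a continuous approximately convex function on an Asplund space is Fr\'echet differentiable outside a cone small set. The last proposition of that section is stated for all Banach spaces, and Theorem~\ref{T:cone} yields it in that generality. Let $N(f)$ denote the set of points of the domain of $f$ at which $f$ is not Fr\'echet differentiable.

\begin{proposition}
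Let $f$ map an open subset $G$ of a Banach space $X$ into a Banach space $E$. Each separable subspace of $X$ lies in a closed separable subspace $V$ such that $N(f)$ is cone small in $X$ if and only if $N(f\rest_{G\cap V})$ is cone small in $V$.
\end{proposition}

\begin{proof}
The set $N(f)$ is Borel \cite[Section 3.5]{LPT}, hence Suslin. By \cite[Theorem 5.10]{Cuth}, we have $N(f)\cap X_M=N(f\rest_{G\cap X_M})$ for every suitable $M$ with $X,E,f\in M$. Take such an $M$ which is also suitable for Theorem~\ref{T:cone}, has $N(f)$ as an element, and includes a countable dense subset of the given subspace. Then $V=X_M$ works.
\end{proof}

\end{document}
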